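\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,cite}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\B{\mathcal B}
\def\E{\mathcal E}
\def\e{\mathbf e}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[A short proof for weighted Birkhoff averages]{A short proof of exponential convergence of weighted Birkhoff averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tong and Li showed that Birkhoff averages of rotations on finite and infinite dimensional tori, weighted by $\exp(-1/(x(1-x)))$, converge at a stretched exponential rate when the Fourier decay of the observable outweighs the small divisors. We prove this by applying the residue theorem to one square and bounding the integrand pointwise. The proof uses no derivatives of the weight, no Poisson summation and no integration by parts. It covers maps and flows in every dimension, and gives an explicit constant in the exponent. We also show by an example that the integral hypothesis of the finite dimensional theorem needs a proviso, which the original proof uses implicitly.
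\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Birkhoff's theorem, the time averages of an integrable function along almost every orbit of an ergodic system tend to its space average. The theorem comes with no rate, and Krengel \cite{Krengel} showed that the convergence can be arbitrarily slow. Even for a Diophantine rotation $\theta\mapsto\theta+\rho$ of the torus $\T^d=\R^d/\Z^d$ and a nonconstant analytic observable $f$, the two ends of an orbit segment of length $N$ leave an error of order $1/N$.

The remedy, suggested by Laskar \cite{Laskar}, is to give the ends very little weight. Put
\begin{equation}\label{weight}
w(z):=\exp\Big(-\frac1z-\frac1{1-z}\Big),\qquad C_*:=\Big(\int_0^1w(x)\,dx\Big)^{-1},
\end{equation}
and let $\bar w=C_*w$ on $(0,1)$, with $\bar w(0)=\bar w(1)=0$. For $N\geqslant2$ the weighted Birkhoff average is
\begin{equation}\label{WB}
\overline{\mathrm{WB}}_N(f)(\theta):=\frac1{A_N}\sum_{n=0}^{N-1}\bar w\Big(\frac nN\Big)f(\theta+n\rho),\qquad A_N:=\sum_{n=0}^{N-1}\bar w\Big(\frac nN\Big).
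\end{equation}
For smooth $f$ and Diophantine $\rho$, it converges faster than any power of $1/N$, as proved by Das, Saiki, Sander and Yorke \cite{DSSY,DY}. Tong and Li \cite{TL} obtained stretched exponential rates, for maps and flows on both $\T^d$ and $\T^\infty$. Their main results are Theorems 3.3 and 3.7 of that paper; our statements and numbering refer to its arXiv version. Quantitative refinements and lower bounds followed in \cite{TLwaves,TLsurvey,TLoptimal,Tong}.

The work in these theorems lies in estimating \eqref{WB} for a single Fourier mode. The shortest treatment we know is \cite[Lemma 2.2]{Tong} together with \cite[Lemma 4.1]{TLwaves}. Like the original, it has four stages. One bounds $\|\bar w^{(m)}\|_{L^1}$ for every $m$, and converts the sum into a series of oscillatory integrals by Poisson summation. One then integrates the leading term by parts $m$ times, with $m$ optimized in terms of $N$ and the mode, and finally sums the other terms separately. This suggests two questions.

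\begin{itemize}
\item[(\textbf{Q1})] \textit{Can the weighted sum be estimated directly, without any of these four stages?}
\item[(\textbf{Q2})] \textit{Can one explicit inequality serve for maps and flows, in finite and infinite dimension?}
\end{itemize}

Both answers are affirmative. The sum for one mode is an integral around the square with diagonal $[\frac12,N-\frac12]$. On this square the weight is small near the real axis, and the kernel is small away from it. The inequality $a+b\geqslant2\sqrt{ab}$ bounds their product at every point, and nothing more is needed.

The tools are classical. Summation by residues is a standard approach to the trapezoidal rule, see Trefethen and Weideman \cite{TW}. The weight \eqref{weight} already occurs in the quadrature formula of Iri, Moriguti and Takasawa \cite{IMT}, whose error is $\mathcal O(e^{-c\sqrt N})$, and Mori \cite{Mori} analysed formulas of that type asymptotically by contour integrals. Paths of slope $\pm1$ appear in the saddle point analysis of the Fourier transform of the bump function, see Johnson \cite{Johnson}. Our contribution is to place the corners at half-integers, so that a pointwise bound replaces all asymptotic analysis, uniformly in the small divisor. The final division into low and high modes is taken from \cite{TL}. The exponent $1/2$ that we obtain is already known from \cite{TLwaves,Tong}. Since we use the holomorphy of $w$, we do not treat the polynomial rates for general smooth weights in \cite[Section 2]{TL}.

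One point in the statement needs care. The hypothesis of \cite[Theorem 3.3]{TL} concerns an integral, and its proof bounds a lattice sum by that integral. For arbitrary approximation functions this step can fail, and \textit{the theorem as printed is then false}. We prove the theorem in every case where the step is valid. We also prove it from the integral hypothesis itself, under a mild condition on how the approximation function is interpolated between integers. All the other theorems and corollaries of \cite[Section 3]{TL} are proved under their original hypotheses.

Section \ref{results} contains the statements and Section \ref{proofs} the proofs. The Appendix gives the counterexample, on which no other result depends.

\section{Convergence at exponential rates}\label{results}

Write $\e(z):=e^{2\pi iz}$, and let $\B$ be a complex Banach space. For $1\leqslant d\leqslant\infty$, with $\T^\infty:=\T^{\N}$, we consider functions $f:\T^d\to\B$ that equal the sum of their Fourier series,
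\[
f(\theta)=\sum_k\hat f_k\,\e(k\cdot\theta),\qquad \hat f_0=\int_{\T^d}f(\theta)\,d\theta .
\]
Here $k$ runs over the integer vectors with finitely many nonzero entries. Given $\rho\in\R^d$, we use one notation for the length $L$ of the average, the divisors $\delta_k$ and the error $\E(L)$ in the following two cases.

\begin{itemize}
\item[($a$)] In the discrete case, $L=N\geqslant2$ is an integer, $\delta_k:=\dist(k\cdot\rho,\Z)$, and
\[
\E(N):=\sup_\theta\big\|\overline{\mathrm{WB}}_N(f)(\theta)-\hat f_0\big\|_\B .
\]
\item[($b$)] In the continuous case, $L=T>0$ is real, $\delta_k:=|k\cdot\rho|$, and
\[
\E(T):=\sup_\theta\Big\|\frac1T\int_0^T\bar w(t/T)f(\theta+t\rho)\,dt-\hat f_0\Big\|_\B .
\]
\end{itemize}
Every result of this section holds in both cases, and follows from a single inequality.

\begin{theorem}\label{basic}
There is an absolute constant $C_0$ with the following property. If $1\leqslant d\leqslant\infty$, $\rho\in\R^d$ and $\sum_k\|\hat f_k\|_\B<\infty$, then
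\begin{equation}\label{basicineq}
\E(L)\leqslant C_0\sum_{k\ne0}\|\hat f_k\|_\B\exp\big(-2\sqrt{\pi L\delta_k}\,\big).
\end{equation}
\end{theorem}

Its consequences are phrased in the terminology of \cite{TL}.

\begin{definition}
An \textit{approximation function} is a continuous, strictly increasing and unbounded map from $[1,\infty)$ into itself. An \textit{adaptive function} is a nondecreasing and unbounded function $\varphi$ on $[1,\infty)$ with $\varphi(x)=o(x)$ as $x\to\infty$.
\end{definition}

\subsection{Finite-dimensional case \texorpdfstring{$\T^d$}{}}

Let $d<\infty$ and $\|k\|:=|k_1|+\cdots+|k_d|$. Fix $\alpha>0$, approximation functions $\Delta,\tilde\Delta$, and an adaptive function $\varphi$. The nonresonance of $\rho$ and the smoothness of $f$ are expressed by
\begin{equation}\label{finite}
\delta_k\geqslant\frac{\alpha}{\Delta(\|k\|)}\quad(k\ne0),\qquad\qquad \sup_{k\ne0}\tilde\Delta(\|k\|)\,\|\hat f_k\|_\B<\infty .
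\end{equation}
For large $x$ put $R(x):=\Delta^{-1}\big(2\pi\alpha x/\varphi(x)\big)$. The balance condition of \cite{TL} and its lattice form are as follows, where $c>0$ and $x\to\infty$:
\begin{align}
\int_{R(x)}^\infty\frac{r^{d-1}\Delta^2(r)}{\tilde\Delta(r)}\,dr&=\mathcal O(e^{-cx}),\tag{\textbf{H3}}\label{H3}\\
\sum_{\|k\|>R(x)}\frac1{\tilde\Delta(\|k\|)}&=\mathcal O(e^{-cx}).\tag{\textbf{H3}$'$}\label{H3'}
\end{align}

\begin{definition}\label{regular}
We call $\Delta$ \textit{regular} if $\Delta\big(\lfloor r+e^{-\Delta(r)}\rfloor\big)\leqslant2\Delta(r)$ for all large $r$.
\end{definition}

\begin{theorem}\label{main}
Let $\rho$ and $f$ satisfy \eqref{finite}. Assume either \eqref{H3} with $\Delta$ regular, or \eqref{H3'} with $\Delta$ arbitrary. Then for all large $L$,
\begin{equation}\label{rate}
\E(L)\leqslant C\exp\big(-\varphi(L)^{1/2}\big),
\end{equation}
where $C$ depends only on $f,\alpha,d,\Delta,\tilde\Delta,\varphi,c$.
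\end{theorem}

This is the conclusion of \cite[Theorem 3.3]{TL}, with the value $\beta_*=1/2$ for the absolute exponent left unspecified there. The hypotheses compare as follows.

\begin{itemize}
\item[(1)] Step 3 of the proof in \cite[Subsection 4.4]{TL} bounds $\sum_{\|k\|>R(x)}\Delta^2(\|k\|)/\tilde\Delta(\|k\|)$ by a constant times the integral in \eqref{H3}. Whenever that bound holds, \eqref{H3} implies \eqref{H3'}, since $\Delta\geqslant1$. So Theorem \ref{main} contains every case that the original argument establishes.

\item[(2)] Regularity, which is modelled on Borel's growth lemma, only forbids $\Delta$ to double within a tiny interval just below an integer. It holds if $\Delta$ is $C^1$ and $\Delta'\leqslant e^{\Delta/2}$ eventually, because $\Delta$ then increases by at most $1$ on $[r,r+e^{-\Delta(r)}]$. This covers $r^\tau$, $\exp(\mu r^\nu)$ and every finite tower of exponentials.

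\item[(3)] Regularity also holds if $\Delta$ is affine between consecutive integers, because then $\Delta(j)\leqslant2\Delta(j-\frac12)$. Hence it places no restriction on the values $\Delta(1),\Delta(2),\dots$, which are the only ones that occur in \eqref{finite}.

\item[(4)] Some proviso is necessary. By Proposition \ref{counter}, \eqref{H3} alone does not imply a bound $C\exp(-\varphi(L)^{\beta_*})$ for any $\beta_*>0$.
\end{itemize}

\begin{corollary}[Analytic observables and Diophantine rotations]\label{analytic}
Suppose that $\delta_k\geqslant\alpha\|k\|^{-\tau}$ for all $k\neq0$, where $\tau>0$, and that $f$ is analytic in a complex neighbourhood of $\T^d$. Then $\E(L)=\mathcal O\big(\exp(-\tilde cL^{1/(\tau+2)})\big)$ for some $\tilde c>0$.
\end{corollary}

This is \cite[Corollary 3.5]{TL}, whose exponent $\beta_*/(1+\tau\beta_*)$ equals $1/(\tau+2)$ when $\beta_*=1/2$.

\subsection{Infinite-dimensional case \texorpdfstring{$\T^\infty$}{}}

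Let $d=\infty$. Fix an integer $\eta\geqslant2$, and put $\langle j\rangle:=\max\{1,j\}$ and $|k|_\eta:=\sum_{j\in\N}\langle j\rangle^\eta|k_j|$. Each set $\{k:|k|_\eta\leqslant r\}$ is finite. Given $\gamma>0$, approximation functions $\mathtt d,\tilde\Delta_\infty$ and an adaptive function $\varphi$, the hypotheses of \cite[Theorem 3.7]{TL} are
\begin{equation}\label{infinite}
\delta_k>\frac{\gamma}{\mathtt d(|k|_\eta)}\quad(k\ne0),\qquad\qquad \sup_{k\ne0}\tilde\Delta_\infty(|k|_\eta)\,\|\hat f_k\|_\B<\infty,
\end{equation}
and, for some $c>0$,
\begin{equation}
\sum_{|k|_\eta>\mathtt d^{-1}(2\pi\gamma x/\varphi(x))}\frac{\mathtt d^2(|k|_\eta)}{\tilde\Delta_\infty(|k|_\eta)}=\mathcal O(e^{-cx}),\qquad x\to\infty.\tag{\textbf{H4}}\label{H4}
\end{equation}
The last condition already concerns a lattice sum, so no proviso arises.

\begin{theorem}\label{maininfinite}
Under \eqref{infinite} and \eqref{H4}, the estimate \eqref{rate} holds for all large $L$, with $C$ depending only on $f,\mathtt d,\tilde\Delta_\infty,\eta,\gamma,\varphi,c$.
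\end{theorem}

The next statement contains \cite[Corollary 3.8]{TL}.

\begin{corollary}\label{diophantineinfinite}
Let $\mu>1$, and suppose that for all $k\ne0$,
\[
\delta_k>\gamma\prod_{j\in\N}\big(1+|k_j|^\mu\langle j\rangle^\mu\big)^{-1},\qquad \|\hat f_k\|_\B\leqslant c_f\exp\big(-e^{|k|_\eta}\big).
\]
Then $\E(L)=\mathcal O\big(\exp(-\tilde cL^{1/(\mu+2)})\big)$ for some $\tilde c>0$.
\end{corollary}

\subsection{Cases without small divisors}

Suppose that $\sum_k\|\hat f_k\|_\B<\infty$, and that $\delta_k\geqslant\delta>0$ whenever $k\ne0$ and $\hat f_k\ne0$. Then \eqref{basicineq} reads
\[
\E(L)=\mathcal O\big(\exp(-2\sqrt{\pi\delta L}\,)\big).
\]
This applies to trigonometric polynomials with any nonresonant $\rho$, and to flows on $\T^1$ with $\delta=|\rho|>0$. Thus \cite[Theorems 3.9 and 3.10]{TL} hold with any exponent $\hat c<1/2$.

\section{Proof of results}\label{proofs}

\subsection{Proof of Theorem \ref{basic}}

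\noindent\textbf{Step 1: One mode.} We show that for $N\geqslant2$, $\omega\in\R$ and $\delta:=\dist(\omega,\Z)$,
\begin{equation}\label{mode}
\Big|\sum_{n=1}^{N-1}w\Big(\frac nN\Big)\e(n\omega)\Big|\leqslant30N\exp\big(-2\sqrt{\pi N\delta}\,\big).
\end{equation}
We may assume $0\leqslant\omega<1$, so that $\delta=\min\{\omega,1-\omega\}$. Let $\Gamma$ be the positively oriented boundary of the square with diagonal $[\frac12,N-\frac12]$. The singularities $0$ and $N$ of $w(z/N)$ lie outside this square, so the residue theorem gives
\begin{equation}\label{residue}
\sum_{n=1}^{N-1}w\Big(\frac nN\Big)\e(n\omega)=\oint_\Gamma w\Big(\frac zN\Big)\frac{\e(\omega z)}{\e(z)-1}\,dz .
\end{equation}
Fix $z\in\Gamma$, and put $t:=|\im z|$ and $s:=t+\frac12$. Then $\re z$ equals $s$ or $N-s$.

One of the numbers $z$ and $N-z$ equals $s\pm it$, and the other has positive real part. Hence
\begin{equation}\label{wbound}
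\Big|w\Big(\frac zN\Big)\Big|=\exp\Big(-\re\frac Nz-\re\frac N{N-z}\Big)\leqslant\exp\Big(-\frac{Ns}{s^2+t^2}\Big)\leqslant e^{-N/(2s)}.
\end{equation}

Let $q:=\e(z)$ on the upper half of $\Gamma$ and $q:=\e(-z)$ on the lower half. Then $\re q=-e^{-2\pi t}\cos2\pi t$. This is nonpositive for $t\leqslant\frac14$ and less than $e^{-\pi/2}<\frac12$ otherwise, so $|1-q|\geqslant\frac12$. The kernel in \eqref{residue} has modulus $e^{-2\pi\omega t}/|1-q|$ on the upper half and $e^{-2\pi(1-\omega)t}/|1-q|$ on the lower half. Since $2e^{\pi\delta}\leqslant2e^{\pi/2}<10$, we get
\begin{equation}\label{kbound}
\Big|\frac{\e(\omega z)}{\e(z)-1}\Big|\leqslant2e^{-2\pi\delta t}\leqslant10\,e^{-2\pi\delta s}.
\end{equation}

Now multiply \eqref{wbound} by \eqref{kbound} and use
\[
\frac N{2s}+2\pi\delta s\geqslant2\sqrt{\pi N\delta}.
\]
As $\Gamma$ has length $2\sqrt2\,(N-1)<3N$, this proves \eqref{mode}.

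\medskip
\noindent\textbf{Step 2: Summing the modes.} The Riemann sums $A_N/N$ are positive for $N\geqslant2$ and tend to $1$, so $C_0:=30C_*\sup_{N\geqslant2}N/A_N$ is finite. By \eqref{mode},
\begin{equation}\label{W}
W_N(\omega):=\frac1{A_N}\sum_{n=0}^{N-1}\bar w\Big(\frac nN\Big)\e(n\omega)\quad\text{satisfies}\quad|W_N(\omega)|\leqslant C_0e^{-2\sqrt{\pi N\dist(\omega,\Z)}}.
\end{equation}
Taking $\omega=\xi/N$ with $\xi\in\R$ fixed, and letting $N\to\infty$, we find that
\[
W(\xi):=\int_0^1\bar w(x)\e(\xi x)\,dx\quad\text{satisfies}\quad|W(\xi)|\leqslant C_0e^{-2\sqrt{\pi|\xi|}}.
\]
The discrete average multiplies the term $\hat f_k\e(k\cdot\theta)$ by $W_N(k\cdot\rho)$, and the continuous average multiplies it by $W(Tk\cdot\rho)$. Both factors equal $1$ for $k=0$. Summing over $k\ne0$, as absolute convergence allows, gives \eqref{basicineq}. \qed

\subsection{Proof of Theorems \ref{main} and \ref{maininfinite}}

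Consider Theorem \ref{main}, and let $R:=R(L)$. As $L\to\infty$ we have $R\to\infty$ and $\Delta(R)=2\pi\alpha L/\varphi(L)=o(L)$. The high modes are
\[
\Lambda:=\{k\ne0:\Delta(\|k\|)>2\Delta(R)\}.
\]

\noindent\textbf{Step 1: High modes.} We claim that
\begin{equation}\label{tail}
\sum_{k\in\Lambda}\frac1{\tilde\Delta(\|k\|)}=\mathcal O(e^{-cL/2}).
\end{equation}
Under \eqref{H3'} this is immediate. Assume instead that \eqref{H3} holds and $\Delta$ is regular, and put $h:=e^{-\Delta(R)}<1$. By regularity, each $k\in\Lambda$ lies on a shell $\|k\|=j$ with $j>R+h$. For every $r\in[j-h,j]$, this shell has at most $2(2j+1)^{d-1}\leqslant2(5r)^{d-1}$ points, and $\tilde\Delta(j)\geqslant\tilde\Delta(r)$. These intervals are disjoint and lie in $[R,\infty)$, so averaging over each of them gives
\[
\sum_{k\in\Lambda}\frac1{\tilde\Delta(\|k\|)}\leqslant\frac2h\int_R^\infty\frac{(5r)^{d-1}}{\tilde\Delta(r)}\,dr=\mathcal O\big(e^{\Delta(R)-cL}\big).
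\]
This proves \eqref{tail}. Since only finitely many $k$ lie outside $\Lambda$, it also follows that $M:=\sum_k\|\hat f_k\|_\B$ is finite.

\medskip
\noindent\textbf{Step 2: Low modes.} If $k\ne0$ and $k\notin\Lambda$, then $L\delta_k\geqslant\alpha L/(2\Delta(R))=\varphi(L)/(4\pi)$. Therefore \eqref{basicineq}, \eqref{finite} and \eqref{tail} give
\[
\E(L)\leqslant C_0M\exp\big(-\varphi(L)^{1/2}\big)+\mathcal O(e^{-cL/2}).
\]
As $\varphi(L)^{1/2}=o(L)$, Theorem \ref{main} follows.

For Theorem \ref{maininfinite}, replace $\alpha,\Delta,\tilde\Delta,\|k\|$ by $\gamma,\mathtt d,\tilde\Delta_\infty,|k|_\eta$. Then \eqref{tail} is immediate from \eqref{H4}, because $\mathtt d\geqslant1$, and the rest is unchanged. \qed

\subsection{Proof of Corollaries \ref{analytic} and \ref{diophantineinfinite}}

In Corollary \ref{analytic}, put $u_k:=\|k\|$. By analyticity, there are $c_f,\sigma>0$ such that for $k\ne0$,
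\begin{equation}\label{uk}
\|\hat f_k\|_\B\leqslant c_fe^{-2\sigma u_k},\qquad\delta_k\geqslant\alpha u_k^{-\tau},\qquad S:=\sum_{k\ne0}e^{-\sigma u_k}<\infty .
\end{equation}
At least one of the numbers $u_k$ and $(Lu_k^{-\tau})^{1/2}$ is no smaller than $L^{1/(\tau+2)}$. With $\tilde c:=\min\{\sigma,2\sqrt{\pi\alpha}\}$, Theorem \ref{basic} thus yields
\[
\E(L)\leqslant C_0c_f\sum_{k\ne0}e^{-\sigma u_k}\exp\Big(-\sigma u_k-2\sqrt{\pi\alpha Lu_k^{-\tau}}\,\Big)\leqslant C_0c_fS\exp\big(-\tilde cL^{1/(\tau+2)}\big).
\]

In Corollary \ref{diophantineinfinite}, put $u_k:=e^{|k|_\eta}$. Since $1+y^\mu\leqslant(1+y)^\mu\leqslant e^{\mu y}$ for $y\geqslant0$, we have $\delta_k\geqslant\gamma u_k^{-\mu}$. Since $e^y\geqslant2y$, we also have
\[
\sum_ke^{-u_k/2}\leqslant\sum_ke^{-|k|_\eta}=\prod_{j\in\N}\Big(1+\frac2{e^{\langle j\rangle^\eta}-1}\Big)<\infty .
\]
So \eqref{uk} holds with $\sigma=\frac12$, $\alpha=\gamma$ and $\tau=\mu$, and the same estimate applies. \qed

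\section{Appendix}

The conditions \eqref{finite} involve $\Delta$ and $\tilde\Delta$ only at the integers, while the integral in \eqref{H3} hardly sees very short intervals around them. The following example exploits this difference.

\begin{proposition}\label{counter}
Consider the discrete case with $d=1$, $\B=\mathbb C$, $\alpha=\frac12$ and $\varphi(x)=\sqrt x$. There exist $\rho$, $f$ and approximation functions $\Delta,\tilde\Delta$ satisfying \eqref{finite} and \eqref{H3} such that, for infinitely many $N$,
\[
\inf_\theta\big|\overline{\mathrm{WB}}_N(f)(\theta)-\hat f_0\big|\geqslant\exp(-40\log^2N).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: The rotation.} Let $q_0=1$, $q_1=8$ and $q_{n+1}=2^{q_n}$ for $n\geqslant1$, and put $\rho:=\sum_{n\geqslant1}1/q_n$. For $n\geqslant1$ we can write $\rho=p_n/q_n+r_n$, with $p_n$ odd and $0<r_n<2/q_{n+1}$. As $q_n$ is a power of $2$ and $q_{n+1}\geqslant4q_n^2$,
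\begin{equation}\label{liouville}
\delta_k\geqslant\frac1{q_n}-\frac{2q_n}{q_{n+1}}\geqslant\frac1{2q_n}\quad(0<|k|<q_n),\qquad\quad\delta_{q_n}\leqslant\frac{2q_n}{q_{n+1}}.
\end{equation}

\noindent\textbf{Step 2: The approximation functions.} Put $\varepsilon_n:=\exp(-9q_{n+1}^2)$. Define $\Delta$ and $G$ on $[1,\infty)$ by affine interpolation of the following values, where $n\geqslant0$:
\begin{align*}
\Delta(q_n)&=q_{n+1},&\Delta(q_{n+1}-\varepsilon_{n+1})&=2q_{n+1},\\
G(q_n)&=3q_n,&G(q_n+\varepsilon_n)&=2q_{n+1}.
\end{align*}
Both are approximation functions, and so is $\tilde\Delta(r):=r^2\exp(2G^2(r))$. If $q_{n-1}\leqslant|k|<q_n$, then $\Delta(|k|)\geqslant q_n$, so \eqref{liouville} gives $\delta_k\geqslant\alpha/\Delta(|k|)$.

On $[q_n+\varepsilon_n,q_{n+1}-\varepsilon_{n+1}]$ we have $\Delta\leqslant2q_{n+1}\leqslant G$. Within distance $\varepsilon_n$ of $q_n$ we have $\Delta\leqslant2q_{n+1}$ and $\tilde\Delta\geqslant1$. Hence
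\[
J:=\int_1^\infty\frac{\exp(2\Delta^2(r))}{\tilde\Delta(r)}\,dr\leqslant\int_1^\infty\frac{dr}{r^2}+\sum_{n\geqslant0}2\varepsilon_n\exp(8q_{n+1}^2)<\infty .
\]
For $r\geqslant R(x)$ we have $\Delta^2(r)\geqslant\pi^2x$, and so $\Delta^2(r)\leqslant\exp(\Delta^2(r))\leqslant\exp(2\Delta^2(r)-\pi^2x)$. The integral in \eqref{H3} is therefore at most $Je^{-\pi^2x}$.

\medskip
\noindent\textbf{Step 3: The observable.} Let
\[
f(\theta):=\sum_{n\geqslant1}a_n\e(q_n\theta),\qquad a_n:=\frac1{\tilde\Delta(q_n)}=q_n^{-2}\exp(-18q_n^2).
\]
Then \eqref{finite} holds and $\hat f_0=0$. Take $N=N_n:=2^{q_n}/(16q_n)$, which is an integer. By \eqref{liouville}, $N\delta_{q_n}\leqslant\frac18$. Every term of $W_N(q_n\rho)$ thus has argument in $[-\frac\pi4,\frac\pi4]$, and $|W_N(q_n\rho)|\geqslant1/\sqrt2$.

By \eqref{W} and \eqref{liouville}, the modes $q_l$ with $l<n$ contribute $\mathcal O\big(\exp(-\sqrt{2\pi N/q_n}\,)\big)=o(a_n)$ to the average. Those with $l>n$ contribute at most $\sum_{l>n}a_l=o(a_n)$. Hence $|\overline{\mathrm{WB}}_N(f)(\theta)|\geqslant a_n/2$ for all $\theta$, once $n$ is large. The claim follows, since $\log N_n\sim q_n\log2$ and $18/\log^22<40$.
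\end{proof}

\begin{thebibliography}{99}

\bibitem{DSSY}
S. Das, Y. Saiki, E. Sander, J. A. Yorke,
Quantitative quasiperiodicity.
Nonlinearity 30 (2017), no. 11, 4111--4140.

\bibitem{DY}
S. Das, J. A. Yorke,
Super convergence of ergodic averages for quasiperiodic orbits.
Nonlinearity 31 (2018), no. 2, 491--501.

\bibitem{IMT}
M. Iri, S. Moriguti, Y. Takasawa,
On a certain quadrature formula.
J. Comput. Appl. Math. 17 (1987), 3--20. Japanese original, 1970.

\bibitem{Johnson}
S. G. Johnson,
Saddle-point integration of $C_\infty$ ``bump'' functions.
arXiv:1508.04376.

\bibitem{Krengel}
U. Krengel,
On the speed of convergence in the ergodic theorem.
Monatsh. Math. 86 (1978/79), no. 1, 3--6.

\bibitem{Laskar}
J. Laskar,
Introduction to frequency map analysis.
Hamiltonian systems with three or more degrees of freedom (S'Agar\'o, 1995), 134--150, Kluwer, Dordrecht, 1999.

\bibitem{Mori}
M. Mori,
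An IMT-type double exponential formula for numerical integration.
Publ. Res. Inst. Math. Sci. 14 (1978), no. 3, 713--729.

\bibitem{Tong}
Z. Tong,
Exponential convergence can happen in weighted Birkhoff averages via quasi-periodicity with arbitrary nonresonance and low regularity.
arXiv:2607.21950.

\bibitem{TL}
Z. Tong, Y. Li,
Exponential convergence of weighted Birkhoff average.
arXiv:2205.09496.

\bibitem{TLwaves}
Z. Tong, Y. Li,
Quantitative uniform exponential acceleration of averages along decaying waves.
arXiv:2408.09398.

\bibitem{TLsurvey}
Z. Tong, Y. Li,
Weighted Birkhoff averages: Deterministic and probabilistic perspectives.
arXiv:2505.03210.

\bibitem{TLoptimal}
Z. Tong, Y. Li,
Optimal rates of uniform convergence for weighted Birkhoff averages via almost all rotations.
arXiv:2607.06907.

\bibitem{TW}
L. N. Trefethen, J. A. C. Weideman,
The exponentially convergent trapezoidal rule.
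SIAM Rev. 56 (2014), no. 3, 385--458.

\end{thebibliography}
\end{document}
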